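\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Sharp three-space estimates]{Sharp three-space estimates for asymptotic smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much asymptotic smoothness can be lost in a twisted sum. The growth of weakly null trees in a Banach space $X$ is dominated by a multiplicative convolution of their growth in a subspace $Y$ and in $X/Y$, and this bound is attained for every pair of nontrivial growth rates. We also characterize the moduli of asymptotic uniform smoothness which $X$ inherits, up to renorming, from $Y$ and $X/Y$, and we find the optimal orders of its asymptotic type constants. In particular, a space with a $p$-asymptotically uniformly smooth subspace and with quotient $c_0$ need not have an equivalent $p$-asymptotically uniformly smooth norm.
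\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The quantitative study of three-space problems started with Enflo, Lindenstrauss and Pisier \cite{ELP}. They proved that the supremum of the Rademacher types of a Banach space $X$ is the smaller of the corresponding suprema for a closed subspace $Y$ and for $X/Y$. The critical exponent is more delicate. The twisted sums $Z_p$ of $\ell_p$ with itself, constructed by Kalton and Peck \cite{KP}, lose a logarithmic factor. On the other hand, Kalton \cite{K} showed that nothing is lost if $Y$ and $X/Y$ have different types, and he obtained logarithmic estimates for equal types under an additional hypothesis.

We are concerned with the asymptotic side of this theory. A Banach space has an equivalent asymptotically uniformly smooth (AUS) norm exactly when its Szlenk index is at most $\omega$ \cite{KOS,R}, and the available power types of the modulus are governed by the Szlenk power type $\mathsf p(X)$ \cite{GKL}. Brooker and Lancien \cite{BL} proved that $\mathsf p(X)\leq \mathsf p(Y)+\mathsf p(X/Y)$. Causey, Draga and Kochanek \cite{CDK} then obtained
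\begin{equation}\label{cdk}
\mathsf p(X)=\max\{\mathsf p(Y),\mathsf p(X/Y)\},\qquad \mathsf t(X)=\min\{\mathsf t(Y),\mathsf t(X/Y)\},
\end{equation}
where $\mathsf t(X)$ is the supremum of the asymptotic types of $X$. Their proof bounds the asymptotic type constants of $X$ by $C(\log n)^\lambda$, with $\lambda$ depending on the constants of $Y$ and $X/Y$. Later, Causey, Fovelle and Lancien \cite{CFL} showed that $p$-AUS renormability and two related upper $\ell_p$ tree estimates are not three-space properties for $1<p<\infty$, whereas they are for $p=\infty$. These results do not determine the size of the loss, nor whether there is any loss when the two exponents differ. We answer both questions.

Let $\sigma_n(X)$ measure the largest norm of a sum of $n$ vectors along the branches of a weakly null tree in $B_X$; precise definitions are in Section~2. For a nondecreasing sequence $\varphi$ put $\varphi(0)=0$ and $\partial\varphi(m)=\varphi(m)-\varphi(m-1)$. For two such sequences let
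$$
(\varphi\star\psi)(n)=\sum_{km\leq n}\partial\varphi(m)\,\partial\psi(k)=\sum_{m\leq n}\partial\varphi(m)\,\psi(\lfloor n/m\rfloor).
$$
Throughout, $Y$ is a closed subspace of $X$. We discard the trivial cases in which $Y$ or $X/Y$ is finite dimensional. The two parts of our first result are proved in Sections~3 and~4.

\begin{theorem}\label{A}
\begin{enumerate}[{\rm (i)}]
\item For all $X$, $Y$ and $n\in\N$ we have
$$\sigma_n(X)\leq 264\,\bigl(\sigma(Y)\star\sigma(X/Y)\bigr)(n).$$
\item Let $Y_0$, $Z_0$ be any infinite-dimensional Banach spaces with $Sz(Y_0)\leq\omega$. There are $X$ and $Y\subset X$ such that, up to constants independent of $n$,
$$\sigma(Y)\approx\sigma(Y_0),\qquad \sigma(X/Y)\approx\sigma(Z_0),\qquad \sigma(X)\approx\sigma(Y_0)\star\sigma(Z_0).$$
\end{enumerate}
\end{theorem}

The restriction on $Y_0$ excludes only a trivial case, since $Sz(Y)>\omega$ forces $\sigma_n(Y)=\sigma_n(X)=n$. Theorem~\ref{A} contains the first formula in \eqref{cdk} and gives the sharp growth of $Sz(X,\e)$ (Corollary~\ref{szlenk}). It also contains the three-space theorem of \cite{CFL} for summable Szlenk index, which is the case of bounded sequences.

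Next we turn to renormings. For an Orlicz function $M$, call a space \emph{$M$-AUS-able} if it has an equivalent norm whose AUS modulus satisfies $\bar\rho(t)\leq M(Ct)$ for some $C$ and all $t>0$. Say that a pair $(M,N)$ \emph{guarantees} $K$ if $X$ is $K$-AUS-able whenever $Y$ is $M$-AUS-able and $X/Y$ is $N$-AUS-able. Let $\varphi_M(m)$ be the Orlicz norm of a sequence of $m$ ones. We call $M$ \emph{submultiplicative} if $\varphi_M(km)\leq C\varphi_M(k)\varphi_M(m)$ for some $C$ and all $k,m$. For $a\in c_{00}$, with nonincreasing rearrangement $a^*$ of $(|a_i|)$, put
$$
D_ma=(a^*_m,a^*_{2m},a^*_{3m},\ldots),\qquad \Lambda_{M,N}(a)=\sum_{m=1}^\infty\partial\varphi_M(m)\,\|D_ma\|_N .
$$

\begin{theorem}\label{B}
Let $M,N,K$ be Orlicz functions. If $\Lambda_{M,N}(a)\leq C\|a\|_K$ for some $C$ and all $a\in c_{00}$, then $(M,N)$ guarantees $K$. The converse holds if $M$ and $N$ are submultiplicative and $M(t)=o(t)$ as $t\to0$.
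\end{theorem}

For power types the criterion becomes explicit (see Section~5). Let $M_p(t)=t^p$ for $p<\infty$ and $M_\infty(t)=(2t-1)_+$. Then $M_p$-AUS-ability is the usual $p$-AUS-ability; for $p=\infty$ it means that there is an equivalent asymptotically uniformly flat norm.

\begin{theorem}\label{C}
Let $1<p,r\leq\infty$ and $1/p+1/q=1$. In {\rm (ii)} and {\rm (iii)}, let $K$ be an Orlicz function with $K(t)=t^pw(t)$ on $(0,1]$, where $w$ is nonincreasing.
\begin{enumerate}[{\rm (i)}]
\item If $r<p$ or $r=p=\infty$, then $(M_p,M_r)$ guarantees $M_r$.
\item If $r=p<\infty$, then $(M_p,M_r)$ guarantees $K$ if and only if
$$\int_0^1\Bigl(\frac{|\log t|}{w(t)}\Bigr)^{q-1}\frac{dt}{t}<\infty .$$
\item If $p<r$, then $(M_p,M_r)$ guarantees $K$ if and only if
$$\int_0^1 \frac{1}{w(t)^{q-1}}\,\frac{dt}{t}<\infty .$$
\end{enumerate}
\end{theorem}

The case $r=p=\infty$ is due to \cite{CFL}. By (ii), for $r=p<\infty$ the modulus $t^p|\log t|^p(\log|\log t|)^\beta$ is guaranteed exactly when $\beta>p-1$. In particular, the modulus $t^p|\log t|^p$ suggested by the space $Z_p$ is not guaranteed. By (iii), the asymptotic analogue of Kalton's theorem on unequal types is false when the subspace has the smaller exponent. Our example for $r=\infty$ even has $X/Y$ isomorphic to $c_0$.

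The last result sharpens the second formula in \eqref{cdk} and is proved in Section~6. Here $\tau_{p,n}$ and $\alpha_{p,n}$ are the asymptotic type and basic type constants of \cite{CDK}.

\begin{theorem}\label{D}
Let $1<p,r\leq\infty$, not both infinite, and $1/p+1/q=1$. If $Y$ has asymptotic type $p$ and $X/Y$ has asymptotic type $r$, then
$$
\tau_{\min\{p,r\},n}(X)=\begin{cases}O(1)&\text{if }r<p,\\ O(\log n)&\text{if }r=p,\\ O\bigl((\log n)^{1/q}\bigr)&\text{if }r>p.\end{cases}
$$
The same holds for asymptotic basic type, with $\alpha$ in place of $\tau$. All these orders are attained.
\end{theorem}

Several ideas below come from earlier work. Comparing lifts of consecutive blocks goes back to \cite{ELP,K} and was adapted to trees in \cite{CDK}. The passage to $Y^\perp\subset X^*$ is used in \cite{BL}. Our renorming criterion follows Pisier's method \cite{P} and its asymptotic versions in \cite{GKL,C}. The examples are built on a tree, in the manner of James \cite{J}, and their norms are twisted in the spirit of \cite{KP}. For basic type, the lower bound $\log n$ in Theorem~\ref{D} is already given by $Z_p$.

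\section{Martingales on trees and renormings}
Scalars are real or complex. We write $Q\colon X\to X/Y$ for the quotient map and $R\colon X^*\to Y^*$ for the restriction, and we identify $(X/Y)^*$ with $\ker R=Y^\perp$. Constants implicit in $\lesssim$ and $\approx$ may depend on the spaces and on the Orlicz functions, but not on lengths, coefficients or martingales.

Let $\cof(X)$ be the set of closed finite-codimensional subspaces of $X$. In the asymptotic game of length $n$ \cite{MMT}, at the $i$th move Player~I chooses $E_i\in\cof(X)$ and Player~II chooses $x_i\in B_{E_i}$. For a scalar sequence $a=(a_i)_{i=1}^n$, let $[a]_X$ be the infimum of those $c$ for which Player~I can ensure $\|\sum a_ix_i\|\leq c$. Put
$$
\alpha_{p,n}(X)=\sup_{\|a\|_p\leq1}[a]_X,\qquad \sigma_n(X)=\alpha_{\infty,n}(X)=[(1,\ldots,1)]_X .
$$
Replacing $\|\sum a_ix_i\|$ by the Rademacher average $\|\sum\e_ia_ix_i\|_{L_p}$ defines $\tau_{p,n}(X)$. The space has \emph{asymptotic basic type} $p$ if $\sup_n\alpha_{p,n}(X)<\infty$, and \emph{asymptotic type} $p$ if $\sup_n\tau_{p,n}(X)<\infty$.

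A strategy of Player~II yields a weakly null tree in $B_X$. Conversely, such a tree has branches arbitrarily close to plays against any given strategy of Player~I. So, by \cite[Lemma~6.2]{CDK}, these constants agree with those of \cite{CDK}. Player~I can follow finitely many strategies at once by intersecting their subspaces. Hence $\tau_{p,n}\leq\alpha_{p,n}$. By using a finite net he can also ensure the defining estimates, with an arbitrarily small loss, for all $a$ simultaneously. The sequence $\sigma(X)=(\sigma_n(X))_n$ starts with $1$ and is nondecreasing, subadditive and submultiplicative (see \cite[Proposition~2.7]{CDK}).

An \emph{Orlicz function} is a convex nondecreasing $M\colon[0,\infty)\to[0,\infty)$ with $M(0)=0$ and $M(1)=1$; it may vanish near $0$. As usual,
$$\|a\|_M=\inf\Bigl\{\lambda>0\colon\sum_i M(|a_i|/\lambda)\leq1\Bigr\},\qquad M^*(v)=\sup_{t\geq0}\,(vt-M(t)).$$
Note that $\|a\|_M\leq\max\{1,\sum M(|a_i|)\}$ and $M(1/\varphi_M(m))=1/m$. Also, $M(t)=o(t)$ if and only if $\varphi_M(m)=o(m)$. The AUS modulus is
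$$\bar\rho_X(t)=\sup_{x\in S_X}\ \inf_{E\in\cof(X)}\ \sup_{y\in B_E}\|x+ty\|-1 .$$

From now on, unless we speak of a weakly null tree, a \emph{tree} is a nonempty set $T$ of finite sequences which is closed under initial segments and has no infinite chain. It is equipped, at every nonmaximal node $s$, with an ultrafilter $\U_s$ (possibly principal) on the set of immediate successors of $s$. A \emph{branch} is a maximal chain $\varnothing=s_0<s_1<\ldots<s_l$. The tree has \emph{height} $n$ if $l=n$ for all branches; in general the lengths may be unbounded. We write $|s|$ for the length of $s$ and $T_s$ for the tree of nodes $s'\geq s$.

A subtree containing the root is \emph{large} if, together with each nonmaximal node $s$ of $T$, it contains a $\U_s$-set of successors of $s$. A property holds on \emph{almost every} branch if it holds on all branches of some large subtree. By well-founded induction this defines an ultrafilter on the set of branches. We denote the limit along it by $\EE$. The following diagonal principle is immediate, because every node has only finitely many predecessors.

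\begin{itemize}
\item[(D)] Suppose that finitely many large subtrees of $T_s$ are given for each node $s$. Then the nodes $s'$ which, for every $s\leq s'$, belong to all the subtrees given for $s$ form a large subtree of $T$.
\end{itemize}

A \emph{martingale} in $X^*$ is a map $f\colon T\to X^*$ such that $f(s)$ is the weak$^*$ limit of $f$ along $\U_s$ for every nonmaximal $s$. On a branch we write $f_i=f(s_i)$ and $\Delta_if=f_i-f_{i-1}$, with $\Delta_if=0$ beyond its end. By weak$^*$ compactness, a function on the maximal nodes with values in a closed ball extends uniquely to a martingale in that ball. We call it the martingale \emph{generated} by the function.

A \emph{stopping time} selects one node on each branch in such a way that distinct selected nodes are incomparable. We identify it with the length of the selected node. If $0=\kappa_0\leq\ldots\leq\kappa_m$ are stopping times, then $(f_{\kappa_k})_{k=0}^m$ is a martingale on a tree of height $m$. The $k$th level of this tree consists of the nodes selected by $\kappa_k$, and the ultrafilter at such a node $s$ is the image of the ultrafilter on the branches of $T_s$. By induction, `almost every' has the same meaning for both trees.

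If a bounded family $(x_\alpha^*)$ is weak$^*$-null along an ultrafilter and $E\in\cof(X)$, then
\begin{equation}\label{half}
\lim\|x_\alpha^*|_E\|\geq\tfrac12\lim\|x_\alpha^*\| .
\end{equation}
Indeed, points of $E^\perp$ nearest to $x_\alpha^*$ converge in norm to some $e^*$, and $\|e^*\|\leq\lim\|x_\alpha^*-e^*\|=\lim\|x_\alpha^*|_E\|$.

The next lemma is a version of the standard duality between weakly null and weak$^*$-null trees (cf. \cite{GKL} and \cite[Section~6]{CDK}).

\begin{lemma}\label{dual}
Let $a\in[0,\infty)^n$. Then $[a]_X\leq\sup_f\sum_ia_i\EE\|\Delta_if\|$, the supremum being over martingales of height $n$ in $B_{X^*}$. Conversely, every bounded martingale $f$ of height $n$ in $X^*$ satisfies $\sum_ia_i\EE\|\Delta_if\|\leq2[a]_X\,\EE\|f_n\|$.
\end{lemma}
\begin{proof}
Let $c<[a]_X$. Player~II has a strategy ensuring $\|\sum a_ix_i\|>c$. Take the tree of sequences $(E_1,\ldots,E_k)$, $k\leq n$, and at each node an ultrafilter on $\cof(X)$ containing every set $\{E\colon E\subset E_0\}$. Let $f$ be generated by functionals norming $\sum a_ix_i$. Since $x_i$ depends only on the $i$th node, $\EE\re f_n(x_i)=\EE\re f_i(x_i)$. Moreover $f_{i-1}(x_i)=0$ almost everywhere. Hence $c\leq\sum a_i\EE\|\Delta_if\|$.

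For the converse, fix $\delta>0$. Pass to a large subtree on which $\|\Delta_if\|\geq\EE\|\Delta_if\|-\delta$ for all $i$ and $\|f_n\|\leq\EE\|f_n\|+\delta$. Let Player~I ensure $\|\sum a_ix_i\|\leq[a]_X+\delta$. Given $s_{i-1}$, $x_1,\ldots,x_{i-1}$ and $E_i$, apply \eqref{half} to $E_i\cap\ker f_{i-1}$. We find $s_i$ and $x_i\in B_{E_i}\cap\ker f_{i-1}$ such that
$$\re\Delta_if(x_i)>\tfrac12\EE\|\Delta_if\|-\delta\quad\text{and}\quad|\Delta_if(x_k)|<\delta\ \text{ for }k<i .$$
At the end, $\re f_n(x_i)\geq\frac12\EE\|\Delta_if\|-n\delta$ for every $i$. Apply $f_n$ to $\sum a_ix_i$ and let $\delta\to0$.
\end{proof}

\begin{proposition}\label{renorm}
For a Banach space $X$ and an Orlicz function $M$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $X$ is $M$-AUS-able.
\item There is $C$ such that every martingale $f$ in $B_{X^*}$ satisfies, on almost every branch,
$$\sum_i|a_i|\,\|\Delta_if\|\leq C\|a\|_M\quad\text{for all }a\in c_{00}.$$
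\item There are $C$ and a convex function $F$ on $X$, invariant under unimodular scalars, such that $\|x\|\leq F(x)\leq\|x\|+1$ and
$$\inf_{E\in\cof(X)}\ \sup_{y\in B_E}F(x+ty)\leq F(x)+M(Ct)\quad\text{for all }x\in X,\ t>0 .$$
\end{enumerate}
Moreover, {\rm (ii)} implies that on almost every branch
\begin{equation}\label{modular}
\sum_iM^*(\|\Delta_if\|/C)\leq1 .
\end{equation}
\end{proposition}
\begin{proof}
The last assertion follows by taking the supremum over $a$ in
$$\sum|a_i|\,\|\Delta_if\|/C-\sum M(|a_i|)\leq\|a\|_M-\sum M(|a_i|)\leq1 .$$

(i) $\Rightarrow$ (ii) Condition (ii) is an isomorphic invariant, so assume $\bar\rho_X(t)\leq M(Ct)$. For a nonmaximal node $s$ let $b(s)=\lim_{\U_s}\|f(s')-f(s)\|$. Given $t,\delta>0$, choose $x\in S_X$ with $\re f(s)(x)>\|f(s)\|-\delta$. Then choose $E\in\cof(X)$ contained in $\ker f(s)$ with $\|x+ty\|\leq1+M(Ct)+\delta$ for $y\in B_E$. For each successor $s'$,
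$$\re f(s')(x)+t\|(f(s')-f(s))|_E\|\leq\|f(s')\|+M(Ct)+\delta .$$
By \eqref{half}, letting $\delta\to0$ and optimizing in $t$, we get $\lim_{\U_s}\|f(s')\|\geq\|f(s)\|+M^*(b(s)/2C)$. Thus on a large subtree
$$M^*(b(s_{i-1})/2C)\leq\|f_i\|-\|f_{i-1}\|+2^{-i},\qquad\|\Delta_if\|\leq b(s_{i-1})+2^{-i}.$$
Summation and Young's inequality give (ii) with constant $6C+1$.

(ii) $\Rightarrow$ (iii) For $x^*\in B_{X^*}$, let $P(x^*)$ be the supremum of $\EE\sum_iM^*(\|\Delta_if\|/C)$ over all martingales in $B_{X^*}$ with $f(\varnothing)=x^*$. By \eqref{modular}, $0\leq P\leq1$. If $x_\alpha^*\to x^*$ weak$^*$ along an ultrafilter, then joining martingales under a new root shows that
$$P(x^*)\geq\lim\bigl(M^*(\|x_\alpha^*-x^*\|/C)+P(x_\alpha^*)\bigr).$$
Define $F(x)=\sup\{|x^*(x)|+P(x^*)\colon x^*\in B_{X^*}\}$. Only the last inequality in (iii) needs proof. If its left side exceeds $c$, choose $y_E\in B_E$ and $x_E^*\in B_{X^*}$ with $|x_E^*(x+ty_E)|+P(x_E^*)>c$ for each $E\in\cof(X)$. Let $x^*$ be the weak$^*$ limit of $(x^*_E)$ along an ultrafilter as in Lemma~\ref{dual}. Eventually $x^*(y_E)=0$, so
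$$c\leq|x^*(x)|+\lim\bigl(t\|x_E^*-x^*\|+P(x_E^*)\bigr)\leq|x^*(x)|+M(Ct)+P(x^*)\leq F(x)+M(Ct).$$

(iii) $\Rightarrow$ (i) The Minkowski functional $|\cdot|$ of $\{F\leq2\}$ is a norm with $|x|\leq\|x\|\leq2|x|$. Since $F(0)\leq1$, convexity shows that $F(x)\leq2+\delta$ implies $|x|\leq1+\delta$. Hence $\bar\rho_{|\cdot|}(t)\leq M(2Ct)$.
\end{proof}

Combining the last two results, we see that if $X$ is $M$-AUS-able, then
\begin{equation}\label{upper}
[a]_X\lesssim\|a\|_M,\qquad\text{and in particular}\qquad\sigma_m(X)\lesssim\varphi_M(m).
\end{equation}

Finally, we fix a discretization. Let $\varphi$ be nondecreasing, with $\varphi(1)=1$ and $\varphi(2m)\leq2\varphi(m)$. Its \emph{scales} are the numbers
$$m_j=\min\{m\colon m\text{ is a power of two and }\varphi(m)\geq2^j\},$$
for those $j\geq0$ for which this set is nonempty. Thus $m_0=1$, $2^j\leq\varphi(m_j)<2^{j+1}$ and $m_{j+1}\geq2m_j$.

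\begin{lemma}\label{scales}
If $c\colon\N\to[0,\infty)$ is nonincreasing and eventually zero, then
$$\frac12\sum_j2^jc(m_j)\leq\sum_m\partial\varphi(m)c(m)\leq4\sum_j2^jc(m_j).$$
\end{lemma}
\begin{proof}
The middle sum equals $\int_0^\infty\sup\{c(m)\colon\varphi(m)\geq\lambda\}\,d\lambda$, where $\sup\varnothing=0$. The integrand is at least $c(m_j)$ on $(2^{j-1},2^j]$. It is at most $c(1)$ on $(0,2]$ and at most $c(m_j)$ on $(2^{j+1},2^{j+2}]$. It vanishes on the last interval if $m_j$ does not exist.
\end{proof}

\section{Upper estimates}
The method is to lift $Rf$ back to $X^*$ once for each scale. The difference of two consecutive lifts is a martingale in $Y^\perp$, to which the hypothesis on $X/Y$ applies.

\begin{proof}[Proof of Theorem~\ref{A}{\rm (i)}]
Let $\varphi=\sigma(Y)$ and $\psi=\sigma(X/Y)$. Since $\sigma(X)$ is subadditive and $\varphi\star\psi$ is nondecreasing, it suffices to obtain the constant $132$ when $n$ is a power of two. Let $k_0<\ldots<k_L$ be the scales of $\varphi$ not exceeding $n$, and put $k_{L+1}=n$. Then $\varphi(k_{j+1})<2^{j+2}$ for $j\leq L$. Let $\PP_j$ be the partition of $\{1,\ldots,n\}$ into $k_j$ equal intervals. For an interval $I$ write $\Delta_I=\sum_{i\in I}\Delta_i$.

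Let $f$ be a martingale of height $n$ in $B_{X^*}$, and let $h=Rf$. Put $g^0=f-f(\varnothing)$. For $1\leq j\leq L+1$ we define a martingale $g^j$ with $g^j(\varnothing)=0$ as follows. Given $I=(l,l']\in\PP_j$ and a node $s$ of length $l$, extend each functional $h(s')-h(s)$, where $s'\geq s$ and $|s'|=l'$, to $X$ with the same norm. These extensions generate a martingale $\gamma$ between $s$ and level $l'$, and $R\gamma=h-h(s)$. On this part of the tree, let $g^j$ have the increments of $\gamma$.

We have $R\Delta_ig^j=\Delta_ih$. By weak$^*$ lower semicontinuity of the norm, $\EE\|\Delta_Ig^j\|\leq2\EE\|\Delta_Ih\|$ for $I\in\PP_j$. Applying Lemma~\ref{dual} to $h$ at the endpoints of the intervals of $\PP_j$, we obtain
$$\sum_{I\in\PP_j}\EE\|\Delta_Ig^j\|\leq4\varphi(k_j).$$
This is also true for $j=0$. The martingale $d^j=g^j-g^{j+1}$ takes values in $Y^\perp$. Since $\PP_{j+1}$ refines $\PP_j$, we have $\sum_{I\in\PP_j}\EE\|\Delta_Id^j\|\leq8\varphi(k_{j+1})\leq32\cdot2^j$.

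For $I=(l,l']\in\PP_j$, apply Lemma~\ref{dual}, in the space $X/Y$, to $d^j-d^j(s)$ above each node $s$ of length $l$. This gives $\sum_{i\in I}\EE\|\Delta_id^j\|\leq2\psi(n/k_j)\EE\|\Delta_Id^j\|$. As $g^0=g^{L+1}+\sum_{j\leq L}d^j$, Lemma~\ref{scales} yields
$$\sum_i\EE\|\Delta_if\|\leq4\varphi(n)+64\sum_{j\leq L}2^j\psi(n/k_j)\leq132\,(\varphi\star\psi)(n).$$
The first part of Lemma~\ref{dual} completes the proof.
\end{proof}

For renormings we must allow arbitrary trees and replace the fixed partitions by stopping times. The \emph{exits} of a martingale $g$ at level $\eta$ are defined on each branch by
$$\kappa_0=0,\qquad\kappa_k=\min\{i>\kappa_{k-1}\colon\|g_i-g_{\kappa_{k-1}}\|>\eta\}.$$
If there is no such $i$, then $\kappa_k$ is the length of the branch and is not counted as an exit. On each branch, let $V_m(g)$ be the maximum of $\sum_I\|\Delta_Ig\|$ over all families of at most $m$ disjoint intervals $I$.

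Let $h$ be a martingale in $B_{Y^*}$. After passing to a large subtree, there is a martingale $u$ in $X^*$ with
\begin{equation}\label{u}
R\Delta_iu=\Delta_ih,\qquad\|\Delta_iu\|\leq3\|\Delta_ih\|\quad\text{on every branch.}
\end{equation}
To see this, at each nonmaximal node $s$ extend the increments $h(s')-h(s)$ with the same norm and subtract the weak$^*$ limit of the extensions. This limit lies in $Y^\perp$ and has norm at most $b=\lim_{\U_s}\|h(s')-h(s)\|$. Now keep only the successors with $\|h(s')-h(s)\|\geq b/2$.

\begin{lemma}\label{lift}
Let $h$ be a martingale in $B_{Y^*}$, let $u$ satisfy \eqref{u} and let $m\in\N$. On a large subtree there is a martingale $g$ in $X^*$ such that, on every branch,
$$R\Delta_ig=\Delta_ih,\qquad\|\Delta_ig-\Delta_iu\|\leq24\sigma_m(Y)/m,\qquad V_m(g)\leq30\sigma_m(Y).$$
\end{lemma}
\begin{proof}
Let $\eta=3\sigma_m(Y)/m$ and consider the exits of $h$ at level $\eta$. By Lemma~\ref{dual}, on a large subtree we have $\sum_{k=1}^m\|h_{\kappa_k}-h_{\kappa_{k-1}}\|<m\eta$. Hence every branch of it has fewer than $m$ exits. Call an edge of the tree an \emph{exit edge} if an exit occurs at its upper end. For an exit $\kappa_k$ we have $\|\Delta_{\kappa_k}h\|\leq\|h_{\kappa_k}-h_{\kappa_{k-1}}\|+\eta$. So the sum of $\|\Delta_iu\|$ over the exit edges of a branch is at most $6m\eta$.

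Passing to a further large subtree, we may assume that at each node either all outgoing edges are exit edges or none is. Deleting the exit edges then splits the tree into pieces, each of which is a tree with the inherited ultrafilters. On a piece with root $s$ we have $\|h-h(s)\|\leq\eta$. Extend the values of $h-h(s)$ at the maximal nodes of the piece with the same norm, and let $\gamma$ be the generated martingale. Then $\|\gamma\|\leq\eta$ and $R\gamma=h-h(s)$.

Let $g$ have the increments of $\gamma$ on each piece and those of $u$ on the exit edges. Inside a piece, $\|\Delta_ig\|\leq2\eta$ and $\|\Delta_iu\|\leq6\eta$, so $\|\Delta_ig-\Delta_iu\|\leq8\eta$. Removing the exit edges from $m$ disjoint intervals leaves fewer than $2m$ intervals, each contained in a piece. Therefore $V_m(g)\leq4m\eta+6m\eta$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $Y$ is $M$-AUS-able and $X/Y$ is $N$-AUS-able. There is $C$ such that every martingale $f$ in $B_{X^*}$ satisfies, on almost every branch,
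$$\sum_i|a_i|\,\|\Delta_if\|\leq C\Lambda_{M,N}(a)\quad\text{for all }a\in c_{00}.$$
\end{theorem}
\begin{proof}
Let $h=Rf$ and take $u$ as in \eqref{u}, with $u(\varnothing)=0$. Put $g^0=f-f(\varnothing)$.

Suppose first that $\varphi_M$ is bounded. Proposition~\ref{renorm} for $Y$ gives $\sum\|\Delta_iu\|\lesssim1$ on a large subtree. There, $g^0-u$ is a bounded martingale in $Y^\perp$. The same proposition for $X/Y$ gives $\sum|a_i|\|\Delta_if\|\lesssim\|a\|_\infty+\|a\|_N\leq2\Lambda_{M,N}(a)$.

Now let $\varphi_M$ be unbounded, with scales $(m_j)_{j\geq0}$. For $j\geq1$, let $g^j$ agree with $u$ up to level $j$. Above each node of length $j$, let its increments be given by Lemma~\ref{lift} with $m=m_j$. By (D), all the $g^j$ are defined on one large subtree. We have $\sigma_{m_j}(Y)\lesssim2^j$ by \eqref{upper}, and the first $j$ increments of $u$ contribute at most $6j$ to the variation. So there is a constant $C_1$ such that, for all $j\geq0$ and on every branch,
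\begin{equation}\label{gj}
\|\Delta_ig^j-\Delta_iu\|\leq C_12^j/m_j,\qquad V_{m_j}(g^j)\leq C_12^j .
\end{equation}
Put $d^j=g^j-g^{j+1}$ and $\lambda_j=3C_12^j/m_j$. Then $d^j$ is a martingale in $Y^\perp$ which vanishes up to level $j$. Since $m_{j+1}\geq2m_j$, it satisfies $\|\Delta_id^j\|\leq\lambda_j$ and $V_{m_j}(d^j)\leq m_j\lambda_j$.

Consider the exits of $d^j$ at level $\lambda_j$, counted from time $j$. Each branch has fewer than $m_j$ of them, so after time $j$ it is divided into at most $m_j$ stretches. From the initial node $s$ of a stretch up to the next exit, $d^j-d^j(s)$ is a martingale in $2\lambda_jB_{Y^\perp}$. We apply \eqref{modular} to it, with the constant $C_2$ of $X/Y$. A node $s$ can be the initial node of a stretch only for $j\leq|s|$. Hence (D) shows that on almost every branch
\begin{equation}\label{dj}
\sum_iN^*\Bigl(\frac{\|\Delta_id^j\|}{2C_2\lambda_j}\Bigr)\leq m_j\quad\text{for all }j\geq0 .
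\end{equation}

Fix such a branch and $a\in c_{00}$. Choose a bijection $\rk\colon\N\to\N$ with $|a_i|=a^*_{\rk(i)}$. Let $j(i)$ be the least $j$ with $m_j\geq\rk(i)$, and put $\mu_j=\|D_{m_j}a\|_N$. We have
$$\Delta_if=\Delta_ig^{j(i)}+\sum_{j\colon m_j<\rk(i)}\Delta_id^j .$$
For $j\geq1$, at most $m_j$ indices have $j(i)=j$, and they satisfy $|a_i|\leq a^*_{m_{j-1}}\leq\mu_{j-1}$. By \eqref{gj},
$$\sum_i|a_i|\,\|\Delta_ig^{j(i)}\|\leq2\mu_0+C_1\sum_{j\geq1}2^j\mu_{j-1}.$$
Next, if $\mu_j>0$, then
$$\sum_{\rk(i)>m_j}N(|a_i|/\mu_j)\leq m_j\sum_{k\geq1}N(a^*_{km_j}/\mu_j)\leq m_j .$$
Together with \eqref{dj} and Young's inequality this gives
$$\sum_{\rk(i)>m_j}|a_i|\,\|\Delta_id^j\|\leq4C_2\lambda_jm_j\mu_j=12C_1C_22^j\mu_j ,$$
which is trivially true for $\mu_j=0$ as well. Finally, $\sum_j2^j\mu_j\leq2\Lambda_{M,N}(a)$ by Lemma~\ref{scales}.
\end{proof}

\section{Extremal twisted sums}
All our lower bounds come from one construction.

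\begin{theorem}\label{example}
Let $M$ and $N$ be submultiplicative Orlicz functions with $M(t)=o(t)$. There are a separable Banach space $X$, a subspace $Y$ and $c>0$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $Y$ is $M$-AUS-able and $X/Y$ is $N$-AUS-able. If $N=M_\infty$, then $X/Y$ is isomorphic to $c_0$.
\item Let $n$ be a power of two and $a_1\geq\ldots\geq a_n\geq0$. There are a permutation $\pi$ and a weakly null tree of height $n$ in $B_X$ such that, on every branch $(x_i)_{i=1}^n$ and for all signs $\e_i$,
$$\Bigl\|\sum_{i=1}^n\e_ia_{\pi(i)}x_i\Bigr\|\geq c\,\Lambda_{M,N}(a).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C_0\geq1$ be a submultiplicativity constant for both $M$ and $N$. Let $\varphi=\varphi_M$, with scales $m_j$, and put $\eta(m)=\varphi(m)/m$. Then $\eta$ decreases to $0$ and $\eta(km)\leq C_0\eta(k)\eta(m)$. So for some power of two $k$ we have $\eta(km)\leq\eta(m)/2$ for all $m$. Consequently there is $C_1\geq1$ such that, for every power of two $m$,
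\begin{equation}\label{geom}
\sum_{j\colon m_j\geq m}\eta(m_j)\leq C_1\eta(m),\qquad\sum_{j\colon m_j<m}\varphi(m_j)\leq4\varphi(m).
\end{equation}

\emph{A finite-dimensional model.} Fix a power of two $n$. Let $j$ range over the indices with $m_j\leq n$, and let $\PP_j$ be the partition of $\{1,\ldots,n\}$ into $m_j$ equal intervals. Fix a rational array $\beta=(\beta_{j,i})$ such that, for each $j$ and $I\in\PP_j$, the functional $(\beta_{j,i})_{i\in I}$ has norm at most one with respect to $\|\cdot\|_N$. For scalar arrays $y=(y_i)_{i\leq n}$ and $z=(z_{j,i})$ define
$$\|z\|_0=\max_j\max_{I\in\PP_j}\|(z_{j,i})_{i\in I}\|_N,$$
$$\xi_{m,J}(y,z)=\frac1{\eta(m)}\sum_{i\in J}\Bigl(y_i+\sum_{j\colon m_j\geq m}\eta(m_j)\beta_{j,i}z_{j,i}\Bigr).$$
Here $m\leq n$ is a power of two and $J$ is a possibly empty interval with $|J|\leq n/m$. Put
$$\|(y,z)\|_{n,\beta}=\max\Bigl\{\|z\|_0,\ \max_{m,J}|\xi_{m,J}(y,z)|\Bigr\}.$$
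Restricting the index $i$ to an interval does not increase this norm.

We claim that for every $z$ there is $y$ with
\begin{equation}\label{causal}
\|(y,z)\|_{n,\beta}\leq(4C_1+4)\|z\|_0 ,
\end{equation}
where $y_i$ is given by a fixed formula involving only the $z_{j,i'}$ with $i'<i$. Put $b_{j,i}=\beta_{j,i}z_{j,i}$. For $i\in I\in\PP_j$, let $\bar b_{j,i}$ be the mean of $b_{j,\cdot}$ over the interval $I^-\in\PP_j$ preceding $I$; if $I$ is the first interval, take $I^-=\varnothing$ and $\bar b_{j,i}=0$. Define $y_i=-\sum_j\eta(m_j)\bar b_{j,i}$.

To verify \eqref{causal}, let $\|z\|_0\leq1$. The sum of $b_{j,\cdot}$ over any subset of a member of $\PP_j$ has modulus at most $1$. In particular $|\bar b_{j,i}|\leq m_j/n$. If $k\in I\in\PP_j$, then for some $\theta\in[0,1]$
$$\sum_{i\leq k}(b_{j,i}-\bar b_{j,i})=\theta\sum_{i\in I^-}b_{j,i}+\sum_{i\in I,\ i\leq k}b_{j,i}.$$
So the sum of $b_{j,i}-\bar b_{j,i}$ over any interval has modulus at most $4$. By \eqref{geom},
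\begin{align*}
\eta(m)|\xi_{m,J}(y,z)|&\leq\sum_{m_j\geq m}\eta(m_j)\Bigl|\sum_{i\in J}(b_{j,i}-\bar b_{j,i})\Bigr|+\sum_{m_j<m}\eta(m_j)\sum_{i\in J}|\bar b_{j,i}|\\
&\leq4C_1\eta(m)+\sum_{m_j<m}\frac{\varphi(m_j)}{m}\leq(4C_1+4)\eta(m).
\end{align*}

\emph{The spaces.} For each of the countably many pairs $(n,\beta)$, take a copy of the set $\bigcup_{i=1}^n(\N\times\{\pm1\})^i$, ordered by extension. Let $\Gamma$ be the disjoint union of these copies. Consider finitely supported functions assigning to each $s\in\Gamma$ a vector $(y(s),(z_j(s))_j)$, where $j$ ranges over the indices belonging to the copy containing $s$. On a maximal chain of the $(n,\beta)$-copy, such a function gives a pair $(y,z)$ as above. Let $X$ be the completion under the supremum of $\|(y,z)\|_{n,\beta}$ over all copies and chains. Define $Z$ in the same way, using only the $z$-coordinates and $\|\cdot\|_0$. Enumerate $\Gamma$ so that every node precedes its extensions. This gives bimonotone finite-dimensional decompositions of $X$ and $Z$.

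The map $(y,z)\mapsto z$ is a contraction from $X$ to $Z$. Its kernel $Y$ is the closure of the finitely supported functions $(y,0)$. Given a finitely supported $z$, let $\Gamma_0$ be the finite set of initial segments of nodes in its support. Define $y$ on $\Gamma_0$ by the formula above, which depends only on earlier nodes, and put $y=0$ elsewhere. On each chain, $(y,z)$ is the restriction of the lift in \eqref{causal} to an initial interval. Hence $\|(y,z)\|\leq(4C_1+4)\|z\|$. It follows that $X/Y$ is isomorphic to $Z$. If $N=M_\infty$, the norm of $Z$ is equivalent to the supremum norm, so $Z$ is isomorphic to $c_0$.

\emph{The quotient.} We first check that
\begin{equation}\label{subm}
N(tv)\leq N(4C_0t)N(v)\quad\text{for }t,v\in[0,1].
\end{equation}
This is clear if $4C_0t\geq1$. Otherwise, take positive integers $k,m$ with $N(4C_0t)\leq1/k$ and $N(v)\leq1/m$. Then $4C_0t\leq1/\varphi_N(k)$ and $v\leq1/\varphi_N(m)$. So $4tv\leq1/\varphi_N(km)$ and $N(tv)\leq1/(4km)$. Taking $k$ and $m$ as large as possible, or letting them tend to infinity, gives \eqref{subm}.

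Let $z\in B_Z$ be finitely supported, and let $z'$ be supported after $z$ with $\|z'\|\leq t\leq1$. On every chain and for every $I\in\PP_j$, \eqref{subm} gives $\sum_{i\in I}N(|z_{j,i}+z'_{j,i}|)\leq1+N(4C_0t)$. By density, $\bar\rho_Z(t)\leq N(4C_0t)$ for $t\leq1$. For $t>1$ this is trivial.

\emph{The subspace.} On $Y$ define
$$F(y)=\sup\bigl\{|\xi_{m,J}(y,0)|+1-m|J|/n\bigr\},$$
with the supremum over all copies, chains, $m$ and $J$. This function is convex and $1$-Lipschitz, and $\|y\|\leq F(y)\leq\|y\|+1$. Let $y$ be finitely supported, and let $y'$ be supported after $y$ with $\|y'\|\leq t$. On a given chain, $J$ splits into consecutive intervals $J_1,J_2$ such that $y'$ vanishes on $J_1$ and $y$ vanishes on $J_2$.

If $J_2\neq\varnothing$, let $k$ be the largest power of two with $|J_2|\leq n/(km)$. Then $m|J_2|/n>1/(2k)$ and
$$|\xi_{m,J_2}(y',0)|\leq t\,\eta(km)/\eta(m)\leq C_0t\,\eta(k).$$
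For every $v\geq0$ we have $v\eta(k)\leq1/k+M(v)$. Indeed, this is trivial if $v\varphi(k)\leq1$, and otherwise $M(v)\geq v\varphi(k)M(1/\varphi(k))=v\eta(k)$. With $v=2C_0t$ we get
$$|\xi_{m,J_2}(y',0)|-m|J_2|/n\leq M(2C_0t).$$
Therefore $F(y+y')\leq F(y)+M(2C_0t)$. By density and Proposition~\ref{renorm}, $Y$ is $M$-AUS-able.

\emph{The lower estimate.} Write $n=2^l$. Let $\pi(i)-1$ be obtained from $i-1$ by reversing its $l$ binary digits; this is the van der Corput ordering. For $I\in\PP_j$, the set $\pi(I)$ is a residue class modulo $m_j$ in $\{1,\ldots,n\}$. Since $a$ is nonincreasing, $\|(a_{\pi(i)})_{i\in I}\|_N\geq\|D_{m_j}a\|_N$. So we can choose $\beta$ such that
$$\sum_{i\in I}\beta_{j,i}a_{\pi(i)}\geq\tfrac12\|D_{m_j}a\|_N\quad\text{for all }j\text{ and }I\in\PP_j .$$
For a node $s$ in the $(n,\beta)$-copy, let $e_s$ be supported at $s$, with $y(s)=0$ and $z_j(s)=1$ for all $j$. By \eqref{geom}, $\|e_s\|\leq C_1$. Put
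$$x_{(k_1,\ldots,k_i)}=C_1^{-1}\sum_{\e\in\{\pm1\}^i}\e_i\,e_{((k_1,\e_1),\ldots,(k_i,\e_i))}.$$
Distinct nodes of equal length are incomparable. Hence these vectors lie in $B_X$ and are dominated by the $c_0$ basis as $k_i$ varies. So they form a weakly null tree.

Fix $k_1,\ldots,k_n$ and signs $\e_i$. On the chain determined by $((k_i,\e_i))_{i\leq n}$, the vector $C_1\sum_i\e_ia_{\pi(i)}x_{(k_1,\ldots,k_i)}$ has $y=0$ and $z_{j,i}=a_{\pi(i)}$. Applying $\xi_{1,\{1,\ldots,n\}}$ and Lemma~\ref{scales}, we see that its norm is at least
$$\sum_j\eta(m_j)\sum_{I\in\PP_j}\sum_{i\in I}\beta_{j,i}a_{\pi(i)}\geq\frac12\sum_j\varphi(m_j)\|D_{m_j}a\|_N\geq\frac18\Lambda_{M,N}(a).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Sufficiency follows from Theorem~\ref{main} and Proposition~\ref{renorm}. Conversely, if $(M,N)$ guarantees $K$, then the space $X$ of Theorem~\ref{example} is $K$-AUS-able. By \eqref{upper}, $c\Lambda_{M,N}(a)\leq[a\circ\pi]_X\lesssim\|a\|_K$ for nonnegative nonincreasing $a$. Both sides are rearrangement invariant.
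\end{proof}

The next lemma shows that, for growth sequences, submultiplicativity is no restriction.

\begin{lemma}\label{orlicz}
For every infinite-dimensional Banach space $W$ there is a submultiplicative Orlicz function $M$ with $\frac12\sigma(W)\leq\varphi_M\leq2\sigma(W)$.
\end{lemma}
\begin{proof}
Let $\varphi=\sigma(W)$ and $H(t)=\sup_k(t\varphi(k)-1)_+/k$. This is a convex nondecreasing function with $H(t)\leq t$. Subadditivity gives $\varphi(k)\leq(k/m+1)\varphi(m)$, whence
$$H(1/\varphi(m))\leq1/m\leq H(2/\varphi(m)).$$
Choose $t_0\in[1,2]$ with $H(t_0)=1$ and put $M(t)=H(t_0t)$. The displayed inequalities give the bounds for $\varphi_M$. Submultiplicativity is inherited from $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}{\rm (ii)}]
Apply Lemma~\ref{orlicz} to $Y_0$ and $Z_0$ to obtain $M$ and $N$. Since $Sz(Y_0)\leq\omega$, we have $\sigma_n(Y_0)=o(n)$ by \cite[Theorem~1.2]{CDK}, so $M(t)=o(t)$. Let $Y_1\subset X_1$ be given by Theorem~\ref{example}. Put $X=X_1\oplus_\infty Y_0\oplus_\infty Z_0$ and $Y=Y_1\oplus_\infty Y_0$. The growth sequence of a finite $\ell_\infty$-sum is the maximum of those of the summands. So \eqref{upper} gives $\sigma(Y)\approx\sigma(Y_0)$ and $\sigma(X/Y)\approx\sigma(Z_0)$.

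If $a$ consists of $n$ ones followed by zeros, then $\Lambda_{M,N}(a)=(\varphi_M\star\varphi_N)(n)$ and $[a\circ\pi]_X\leq\sigma_n(X)$. Hence $\sigma(X)\gtrsim\varphi_M\star\varphi_N$. By summation by parts, $\star$ is monotone in each argument, so $\sigma(X)\gtrsim\sigma(Y_0)\star\sigma(Z_0)$. Part (i) gives the reverse inequality.
\end{proof}

\section{Power type moduli and the Szlenk index}
Write $\Lambda=\Lambda_{M_p,M_r}$ and note that $\|\cdot\|_{M_\infty}\approx\|\cdot\|_\infty$. For $p<\infty$ we have
\begin{equation}\label{power}
\Lambda(a)\approx\sum_{k\geq0}2^{k/p}\|D_{2^k}a\|_r .
\end{equation}
In particular, if $a$ consists of $n\geq2$ ones, then $\Lambda(a)\approx n^{1/\min\{p,r\}}$ for $r\neq p$, and $\Lambda(a)\approx n^{1/p}\log n$ for $r=p$.

\begin{proof}[Proof of Theorem~\ref{C}]
The functions $M_p,M_r$ satisfy the hypotheses of both parts of Theorem~\ref{B}. So we have to decide when $\Lambda\lesssim\|\cdot\|_K$. In (ii) and (iii) put $w_k=w(2^{-k})$; this sequence is nondecreasing and $w_0=1$.

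(i) If $p=\infty$, then $\varphi_{M_p}$ is bounded and $\Lambda(a)\lesssim\|a\|_r$. If $r<p<\infty$, the same follows from \eqref{power} and $\|D_ma\|_r\leq m^{-1/r}\|a\|_r$.

(iii) Let $\nu(t)=\#\{i\colon|a_i|>t\}$. Since $a^*=\int_0^\infty1_{[1,\nu(t)]}\,dt$, the triangle inequality and the formula for sequences of ones give $\Lambda(a)\lesssim\int_0^\infty\nu(t)^{1/p}\,dt$. Conversely,
$$\Lambda(a)\geq\sum_m\partial\varphi_{M_p}(m)\,a_m^*=\int_0^\infty\nu(t)^{1/p}\,dt .$$
Let $\|a\|_\infty\leq1$, let $n_k$ be the number of indices with $2^{-k-1}<|a_i|\leq2^{-k}$, and put $b_k=2^{-k}n_k^{1/p}$. Then
$$\Lambda(a)\approx\sum_kb_k,\qquad2^{-p}\sum_kw_kb_k^p\leq\sum_iK(|a_i|)\leq\sum_kw_kb_k^p .$$
Any finitely supported nonnegative sequence $(b_k)$ can be brought to this form by decreasing each $b_k$ by at most $2^{-k}$. Hence $\Lambda\lesssim\|\cdot\|_K$ if and only if $\sum b_k$ is bounded on the set $\{\sum w_kb_k^p\leq1\}$. By $\ell_p$--$\ell_q$ duality, this means that $\sum w_k^{1-q}<\infty$, which is the stated condition.

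(ii) Since $w$ is monotone, the integral converges if and only if
\begin{equation}\label{dini}
\sum_{l\geq0}2^{lq}w_{2^l}^{1-q}<\infty .
\end{equation}
By duality, \eqref{dini} says that $\sum2^lU_l$ is bounded over the nonnegative sequences with $\sum w_{2^l}U_l^p\leq1$.

Assume \eqref{dini} and let $\|a\|_K\leq1$. Then $\|a\|_p\leq1$, so $a_i^*\leq i^{-1/p}$. For $k\geq1$,
$$2^k\|D_{2^k}a\|_p^p\leq2\sum_{i>2^{k-1}}(a_i^*)^p\leq2\sum_{|a_i|\leq2^{-(k-1)/p}}|a_i|^p .$$
Let $U_l$ be the $\ell_p$ norm of the part of $a$ with $2^{-2^{l+1}}<|a_i|\leq2^{-2^l}$. By \eqref{power},
$$\Lambda(a)\lesssim1+\sum_{k\geq1}\Bigl(\sum_{|a_i|\leq2^{-k}}|a_i|^p\Bigr)^{1/p}\leq1+\sum_{k\geq1}\ \sum_{l\colon2^{l+1}>k}U_l\lesssim1+\sum_l2^lU_l .$$
As $\sum w_{2^l}U_l^p\leq\sum K(|a_i|)\leq1$, we obtain $\Lambda(a)\lesssim1$.

Conversely, assume $\Lambda\lesssim\|\cdot\|_K$. Let $(U_l)$ be nonnegative and finitely supported, with $\sum w_{2^l}U_l^p\leq1$. Put $\mathcal L=\{l\geq3\colon U_l\geq2^{-2^{l-2}}\}$. The indices outside $\mathcal L$ contribute a bounded amount to $\sum2^lU_l$. Let $a$ have $n_l=\lfloor(2^{2^l}U_l)^p\rfloor$ entries equal to $2^{-2^l}$ for each $l\in\mathcal L$. Then $\|a\|_K\leq1$ and $n_l\geq2^{2^{l-1}}$.

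If $l\in\mathcal L$ and $2^{l-2}<k\leq2^{l-1}$, then $D_{2^k}a$ has at least $n_l/2^{k+1}$ entries which are at least $2^{-2^l}$. Thus $2^{k/p}\|D_{2^k}a\|_p\geq U_l/4$. These ranges of $k$ are disjoint, so \eqref{power} gives $\sum_{l\in\mathcal L}2^lU_l\lesssim\Lambda(a)\lesssim1$. This proves \eqref{dini}.
\end{proof}

Recall that for a weak$^*$ compact set $A\subset X^*$, the derived set $s_\e(A)$ consists of the points all of whose relative weak$^*$ neighborhoods have diameter greater than $\e$. The index $Sz(X,\e)$ is the least number of iterations of $s_\e$ that empties $B_{X^*}$.

\begin{corollary}\label{szlenk}
Let $1\leq q_1,q_2<\infty$ and $q=\max\{q_1,q_2\}>1$. If $Sz(Y,\e)=O(\e^{-q_1})$ and $Sz(X/Y,\e)=O(\e^{-q_2})$ as $\e\to0$, then
$$Sz(X,\e)=\begin{cases}O(\e^{-q})&\text{if }q_1\neq q_2,\\ O(\e^{-q}|\log\e|^q)&\text{if }q_1=q_2.\end{cases}$$
In the second estimate, $O$ cannot be replaced by $o$.
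\end{corollary}
\begin{proof}
Put $e_n=\inf\{\e>0\colon Sz(X,\e)\leq n\}$. If $\e<e_n$, then $s_\e^n(B_{X^*})\neq\varnothing$. This gives a martingale of height $n$ in $B_{X^*}$ with all increments of norm greater than $\e/2$. Conversely, suppose that a martingale of height $n$ in $B_{X^*}$ has $\EE\|\Delta_if\|>\e$ for $m$ indices $i$. Pass to a large subtree on which these increments exceed $\e$. Since the derived sets are weak$^*$ closed, backward induction gives $f(\varnothing)\in s_\e^m(B_{X^*})$. By Lemma~\ref{dual}, therefore,
\begin{equation}\label{sz}
ne_n/4\leq\sigma_n(X)\leq e_1+\ldots+e_n .
\end{equation}

We may assume $q_1,q_2>1$, by increasing the smaller exponent slightly if necessary. Let $p_1,p_2,p$ be conjugate to $q_1,q_2,q$. Applying \eqref{sz} to $Y$ and $X/Y$ gives $\sigma_n(Y)\lesssim n^{1/p_1}$ and $\sigma_n(X/Y)\lesssim n^{1/p_2}$. By Theorem~\ref{A}, $\sigma_n(X)=O(n^{1/p})$ if $q_1\neq q_2$, and $\sigma_n(X)=O(n^{1/p}\log n)$ otherwise. The left inequality in \eqref{sz} now gives the assertion.

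For $M=N=M_p$, the example of Theorem~\ref{example} satisfies the hypotheses with $q_1=q_2=q$ and has $\sigma_n(X)\gtrsim n^{1/p}\log n$. By the right inequality in \eqref{sz}, this excludes $Sz(X,\e)=o(\e^{-q}|\log\e|^q)$.
\end{proof}

\section{Asymptotic type}
For Rademacher averages it is simpler to work in $X$ itself. The first lemma is a linear form of the lifting argument of \cite[Section~7]{CDK}.

\begin{lemma}\label{near}
For every $G\in\cof(Y)$ there is $E\in\cof(X)$ such that each $x\in E$ admits $y\in G$ with $\|x-y\|\leq4\|Qx\|$.
\end{lemma}
\begin{proof}
Let $G^\perp$ be the annihilator of $G$ in $X^*$. The space $R(G^\perp)$ is finite dimensional. By the Hahn--Banach theorem, there is a finite set $A\subset2B_{X^*}$ such that the convex hull of $R(A)$ contains its unit ball. Let $E$ be the intersection of the kernels of the members of $A$. Every $x^*\in B_{G^\perp}$ belongs to $\operatorname{conv}A+3B_{Y^\perp}$. Hence $\operatorname{dist}(x,G)\leq3\|Qx\|$ for $x\in E$.
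\end{proof}

A \emph{splitting} of $I_0=\{1,\ldots,n\}$ is obtained by repeatedly dividing every interval with more than one element into two or three nonempty subintervals, its \emph{children}. Let $\II_k$ be the family of the intervals of the $k$th generation which have more than one element.

\begin{lemma}\label{split}
Let $1<p,r<\infty$. Suppose that $Y$ has asymptotic type $p$ and $X/Y$ has asymptotic type $r$. For every $n$, every scalar sequence $a$ and every splitting, Player~I can ensure that
$$\Bigl\|\sum_{i=1}^n\e_ia_ix_i\Bigr\|_{L_p}\lesssim\|a\|_r+\sum_{k\geq0}\Bigl(\sum_{I\in\II_k}\|a|_I\|_r^p\Bigr)^{1/p}.$$
The implicit constant does not depend on the splitting. For asymptotic basic types the same holds without the signs.
\end{lemma}
\begin{proof}
Write $x_I(\e)=\sum_{i\in I}\e_ia_ix_i$. Player~I follows the preimage under $Q$ of a strategy in $X/Y$. By the Kahane--Khintchine inequality, this ensures $\|Qx_I\|_{L_p}\lesssim\|a|_I\|_r$ for all intervals $I$.

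For each $k$ he also runs an auxiliary game in $Y$, whose moves are indexed by $\II_k$ from left to right. At the move $I$ he chooses $G_I\in\cof(Y)$, and finitely many vectors of $G_I$, of any norm, are submitted. By homogeneity and by intersecting strategies, he can ensure that
\begin{equation}\label{aux}
\Bigl\|\sum_{I\in\II_k}\e_I'v_I\Bigr\|_{L_p(\e')}\lesssim\Bigl(\sum_{I\in\II_k}\|v_I\|^p\Bigr)^{1/p}
\end{equation}
for every selection $(v_I)$ of submitted vectors.

When the main game reaches the left end of $I\in\II_k$, the earlier moves of the $k$th auxiliary game are complete and $G_I$ is known. Let $G_I'$ be the intersection of the spaces $G_{I'}$ over the intervals $I'\supseteq I$ of the splitting. Let $E_I$ be given by Lemma~\ref{near} for $G'_I$. Player~I requires $x_i\in E_I$ for all $i\in I$. At the right end of $I$ we can therefore choose $y_I(\e)\in G_I'$, an odd function of $\e|_I$, with $\|x_I-y_I\|\leq4\|Qx_I\|$. For singletons put $y_I=0$. Thus $\|x_I-y_I\|_{L_p}\lesssim\|a|_I\|_r$ in all cases.

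With $J$ ranging over the children of $I$, set
$$d_I=y_I-\sum_Jy_J=\sum_J(x_J-y_J)-(x_I-y_I).$$
The values of $d_I$ lie in $G_I$, and we submit them to the $k$th auxiliary game. We have $\|d_I\|_{L_p}\lesssim\|a|_I\|_r$. The random vectors $d_I$, $I\in\II_k$, are independent and symmetric. So integrating the $p$th power of \eqref{aux}, with $v_I=d_I(\e)$, gives
$$\Bigl\|\sum_{I\in\II_k}d_I\Bigr\|_{L_p}\lesssim\Bigl(\sum_{I\in\II_k}\|a|_I\|_r^p\Bigr)^{1/p}.$$
It remains to note that $x_{I_0}=(x_{I_0}-y_{I_0})+\sum_k\sum_{I\in\II_k}d_I$. For basic types, delete all signs and averages from the argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
For the upper bounds we may assume $p,r<\infty$, by lowering an infinite exponent to a finite one that is still larger than the other. The proof is the same for type and for basic type.

If $r=p$, split every interval into two nearly equal parts. There are $\lceil\log_2n\rceil$ nonempty generations $\II_k$, and each contributes at most $\|a\|_p$ in Lemma~\ref{split}.

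If $r<p$, split $I$ into a single point and the parts to its left and right. Choose the point so that each of these two parts carries at most half of $\|a|_I\|_r^r$. Then $\|a|_I\|_r\leq2^{-k/r}\|a\|_r$ for $I\in\II_k$. Hence the $k$th generation contributes at most $2^{-k(1/r-1/p)}\|a\|_r$, and the sum converges.

If $r>p$, first let $a$ have at most $2^l$ terms, all of modulus at most one. Splitting into halves gives the bound $\sum_{k\leq l}2^{k/p}2^{(l-k)/r}\lesssim2^{l/p}$. For general $a$, group together the indices whose ranks in the nonincreasing rearrangement lie in $[2^l,2^{l+1})$. At the moves of each group, Player~I uses the strategy for that group. The triangle inequality and H\"older's inequality give, for $n\geq2$, the bound
$$\sum_{2^l\leq n}2^{l/p}a^*_{2^l}\lesssim(\log n)^{1/q}\|a\|_p .$$

For optimality when $r\geq p$, take the example of Theorem~\ref{example} with $M=M_p$ and $N=M_r$. By \eqref{upper}, $Y$ and $X/Y$ have asymptotic basic types, and hence asymptotic types, $p$ and $r$. For a power of two $n$ and a nonzero, nonnegative, nonincreasing $a$ of length $n$, we have
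$$\alpha_{p,n}(X)\geq\tau_{p,n}(X)\geq c\,\Lambda(a)/\|a\|_p .$$
If $r=p$, take $a_i=1$; the right side is of order $\log n$. If $r>p$, take $a_i=i^{-1/p}$. Then $\Lambda(a)\gtrsim\log n$ by \eqref{power}, while $\|a\|_p\approx(\log n)^{1/p}$, so the right side is at least of order $(\log n)^{1/q}$. Since the constants are nondecreasing in $n$, these bounds hold for all $n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} P.A.H. Brooker, G. Lancien, \emph{Three-space property for asymptotically uniformly smooth renormings}, J. Math. Anal. Appl. \textbf{398} (2013), 867--871.

\bibitem{C} R.M. Causey, \emph{Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, Positivity \textbf{22} (2018), 1197--1221.

\bibitem{CDK} R.M. Causey, S. Draga, T. Kochanek, \emph{Operator ideals and three-space properties of asymptotic ideal seminorms}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8173--8215. Numbering as in {\tt arXiv:1712.04208}.

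\bibitem{CFL} R.M. Causey, A. Fovelle, G. Lancien, \emph{Asymptotic smoothness in Banach spaces, three-space properties and applications}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1895--1928.

\bibitem{ELP} P. Enflo, J. Lindenstrauss, G. Pisier, \emph{On the ``three space problem''}, Math. Scand. \textbf{36} (1975), 199--210.

\bibitem{GKL} G. Godefroy, N.J. Kalton, G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

\bibitem{J} R.C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{K} N.J. Kalton, \emph{Convexity, type and the three space problem}, Studia Math. \textbf{69} (1981), 247--287.

\bibitem{KP} N.J. Kalton, N.T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. \textbf{255} (1979), 1--30.

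\bibitem{KOS} H. Knaust, E. Odell, Th. Schlumprecht, \emph{On asymptotic structure, the Szlenk index and UKK properties in Banach spaces}, Positivity \textbf{3} (1999), 173--199.

\bibitem{MMT} B. Maurey, V.D. Milman, N. Tomczak-Jaegermann, \emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. \textbf{77} (1995), 149--175.

\bibitem{P} G. Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. \textbf{20} (1975), 326--350.

\bibitem{R} M. Raja, \emph{On weak$^*$ uniformly Kadec--Klee renormings}, Bull. London Math. Soc. \textbf{42} (2010), 221--228.
\end{thebibliography}
\end{document}
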